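\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cf}{\boxplus_{\mathrm{c}}}

\begin{document}

\title{A short proof of the limit theorem for additive c-free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that the c-free, boolean, free and
classical convolutions of an infinitesimal triangular array converge under
the same conditions. The three noncommutative convolutions are compared
directly, without centering the array, by adding up one Schwarz--Pick
inequality for each summand. The comparison of c-free with boolean
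convolution turns out to require infinitesimality only of the second
components.
\end{abstract}

\subjclass[2020]{Primary: 46L53; Secondary: 46L54, 60F05.}
\keywords{Additive c-free convolution; Infinitesimal arrays; Schwarz--Pick lemma.}

\maketitle

\section{Introduction}

Conditionally free (c-free) convolution is an operation on pairs of
probability measures. It is due to Bo\.{z}ejko, Leinert and Speicher
\cite{BLS} for compact supports, and to Belinschi \cite{Bel} in general.
Wang \cite[Theorem 3.5]{Wang} proved that, for infinitesimal arrays whose
second components have convergent free convolutions, the c-free limit
problem is equivalent to the boolean, free and classical ones. The last
three had been linked by Bercovici and Pata \cite{BP} for identically
distributed rows, and for general arrays by Chistyakov and G\"{o}tze
\cite{CG}, Bercovici and Wang \cite{BW}, and Wang \cite{WangB}.

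The proof in \cite{Wang} rests on \cite{BW,WangB}. One centers each measure,
approximates its transforms by an auxiliary integral, and bounds the real
part of that integral by its imaginary part so that the errors can be summed.
A second round of estimates, uniform in the row, controls the transforms at
infinity.

Our purpose is to prove the whole theorem without this chain of
approximations. The c-free, free and boolean convolutions are all computed
by adding the same functions $E_{\mu_{nk}}$, evaluated at different points.
By the Schwarz--Pick lemma, a small move of the point changes such a function
by a small multiple of its \emph{imaginary part}. These imaginary parts have
one sign, so the errors add up to a small multiple of the sum itself. The
same inequality governs the behavior at infinity. Centering is needed only
to reach the explicit convergence criterion, in whose statement it appears.
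We assume no limit theorem for arrays. The one substantial result of free
probability that we quote is subordination, which is already used to define
c-free convolution for unbounded supports.

Several ingredients have precedents. Subordination was applied to limit
theorems in \cite{CG} and, for operator-valued distributions, in \cite{BPV}.
The computation in Lemma 2.1 resembles that of
\cite[Proposition 3.1(2)]{Wang}, where it is made for the auxiliary integral
and the bound involves the modulus instead of the imaginary part. Soong and
Hasebe \cite{SH} recently applied the Schwarz--Pick lemma to
$F_{\mu}(z)-z$ in their work on monotone convolution powers. The centering
estimate (3.3) is a form of \cite[Lemma 3.1]{BW}, and the part of
Proposition 3.4 concerning classical convolution is the usual argument with
accompanying laws \cite{GK}.

Section 2 recalls the transforms and proves the basic inequality. Section 3
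compares the four convolutions and concludes with the main result
(Theorem 3.5).

\section{Setting and Basic Properties}

\subsection{Transforms and c-free convolution}

Let $\M$ be the set of Borel probability measures on $\R$, and let $\C^{+}$
be the open upper half-plane. For $\mu\in\M$ and $z\in\C^{+}$ put
\[
G_{\mu}(z)=\int\frac{d\mu(t)}{z-t},\qquad F_{\mu}(z)=\frac{1}{G_{\mu}(z)},
\qquad E_{\mu}(z)=z-F_{\mu}(z).
\]
Let $\N$ be the class of analytic functions $h$ on $\C^{+}$ with
$\Im h\le0$. By Nevanlinna's theorem \cite{Akh}, each $h\in\N$ is uniquely
of the form $h(z)=-bz+N^{\gamma,\sigma}(z)$, where $b\ge0$, $\gamma\in\R$,
$\sigma$ is a finite positive Borel measure, and
\[
N^{\gamma,\sigma}(z)=\gamma+\int\frac{1+tz}{z-t}\,d\sigma(t).
\]
In particular,
\begin{equation}
-\Im h(z)=\Im z\left(b+\int\frac{1+t^{2}}{|z-t|^{2}}\,d\sigma(t)\right).
\end{equation}
The map $\mu\mapsto E_{\mu}$ is a bijection of $\M$ onto the set of
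$h\in\N$ with $b=0$, that is, with $h(iy)=o(y)$ as $y\to\infty$; see
\cite[Proposition 5.2]{BV}. Thus $\Im F_{\mu}(z)\ge\Im z$ and
$F_{\mu}(iy)=iy+o(y)$.

The following form of the Schwarz--Pick lemma is our main tool.

\begin{lem}
Let $h_{1},\dots,h_{m}\in\N$ and $h=h_{1}+\dots+h_{m}$. If $w\in\C^{+}$,
$0\le\varepsilon\le1/2$, and $|w_{k}-w|\le\varepsilon\Im w$ for every $k$,
then
\[
\left|\sum_{k=1}^{m}h_{k}(w_{k})-h(w)\right|\le2\varepsilon\,|\Im h(w)|.
\]
\end{lem}

\begin{proof}
Write $h_{k}(z)=-b_{k}z+N^{\gamma_{k},\sigma_{k}}(z)$. Since
$|w_{k}-t|\ge|w-t|/2$ for real $t$, formula (2.1) gives
\[
|h_{k}(w_{k})-h_{k}(w)|\le|w_{k}-w|
\left(b_{k}+\int\frac{(1+t^{2})\,d\sigma_{k}(t)}{|w_{k}-t|\,|w-t|}\right)
\le-2\varepsilon\,\Im h_{k}(w).
\]
Now sum over $k$.
\end{proof}

We write $A\sim B$ when $|A-B|\le o(1)|B|$ in the limit under
consideration. This is an equivalence relation, and if one side has a finite
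limit then the other has the same limit. For instance, the lemma with $m=1$
shows that, as $y\to\infty$,
\begin{equation}
h(\omega(iy))\sim h(iy)\qquad\text{if }h\in\N\text{ and }\omega(iy)=iy+o(y).
\end{equation}

For $\nu\in\M$, the function $F_{\nu}$ has an inverse $F_{\nu}^{-1}$ in a
truncated cone $\{x+iy:|x|<\alpha y,\ y>\beta\}$, and
$F_{\nu}^{-1}(F_{\nu}(z))=z$ when $z$ tends to infinity nontangentially
\cite{BV}. In such a cone one sets
\[
\phi_{\nu}(z)=F_{\nu}^{-1}(z)-z,\qquad
\Phi_{(\mu,\nu)}(z)=E_{\mu}(F_{\nu}^{-1}(z)).
\]
The function $\phi_{\nu}$ determines $\nu$. Boolean convolution $\uplus$ is
characterized by the additivity of $E$ \cite{SW}, and free convolution
$\boxplus$ by that of $\phi$ \cite{BV}. The c-free convolution
$(\mu,\nu)=(\mu_{1},\nu_{1})\cf\cdots\cf(\mu_{m},\nu_{m})$ is defined by
\[
\nu=\nu_{1}\boxplus\cdots\boxplus\nu_{m},\qquad
\Phi_{(\mu,\nu)}=\sum_{k=1}^{m}\Phi_{(\mu_{k},\nu_{k})}
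\quad\text{in a truncated cone}.
\]
Since $\Phi_{(\nu,\nu)}=\phi_{\nu}$, we get $\mu=\nu$ when $\mu_{k}=\nu_{k}$
for all $k$.

The subordination theorem \cite{Voi,Biane,BB} states that there are analytic
maps $\omega_{k}:\C^{+}\to\C^{+}$ such that
\begin{equation}
G_{\nu}=G_{\nu_{k}}\circ\omega_{k},\qquad\Im\omega_{k}(z)\ge\Im z,\qquad
\omega_{k}(iy)=iy+o(y).
\end{equation}
For large $y$ we then have $F_{\nu_{k}}^{-1}(F_{\nu}(iy))=\omega_{k}(iy)$.
Evaluating at $F_{\nu}(iy)$ and using the identity theorem, we see that the
equation defining $\mu$ is equivalent to
\begin{equation}
E_{\mu}(z)=\sum_{k=1}^{m}E_{\mu_{k}}(\omega_{k}(z)),\qquad z\in\C^{+}.
\end{equation}
The right side belongs to $\N$, and it is $o(y)$ at $z=iy$ by (2.2). Hence
$\mu$ exists and is unique. This construction is the one in
\cite{Bel} and \cite[Proposition 2.2]{Wang}.

\subsection{Weak convergence}

We denote weak convergence by $\Rightarrow$, and we use three standard facts.
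\begin{enumerate}
\item[(a)] If $h_{n}\in\N$ has a finite limit at every point of a set that
accumulates in $\C^{+}$, then $h_{n}$ converges on $\C^{+}$ to a function in
$\N$.
\item[(b)] For $\mu_{n},\mu\in\M$, we have $\mu_{n}\Rightarrow\mu$ if and
only if $E_{\mu_{n}}\to E_{\mu}$ pointwise on $\C^{+}$.
\item[(c)] $N^{\gamma_{n},\sigma_{n}}\to N^{\gamma,\sigma}$ pointwise on
$\C^{+}$ if and only if $\gamma_{n}\to\gamma$ and
$\sigma_{n}\Rightarrow\sigma$.
\end{enumerate}
Fact (a) follows from the theorems of Vitali and Hurwitz, applied to the
bounded functions $1/(i-h_{n})$. Fact (b) is the continuity theorem for
Cauchy transforms. So is (c), because
$N^{\gamma,\sigma}(z)=\gamma-z\sigma(\R)+(1+z^{2})G_{\sigma}(z)$ and, in
particular, $N^{\gamma,\sigma}(i)=\gamma-i\sigma(\R)$.

We also record that, for $\nu\in\M$ and $\Im w\ge y>0$,
\begin{equation}
\left|G_{\nu}(w)-\frac{1}{w}\right|
\le\int\left|\frac{1}{w-t}-\frac{1}{w}\right|d\nu(t)
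\le\frac{1}{y}\int\min\left(2,\frac{|t|}{y}\right)d\nu(t).
\end{equation}

\subsection{Infinitely divisible laws}

A pair $(\gamma,\sigma)$ as above determines three measures
$\nu_{\uplus}^{\gamma,\sigma}$, $\nu_{\boxplus}^{\gamma,\sigma}$ and
$\nu_{*}^{\gamma,\sigma}$ in $\M$; see \cite{SW,BV,GK}. The first has
$E=N^{\gamma,\sigma}$, the second has $\phi=N^{\gamma,\sigma}$, and the third
has Fourier transform $\exp\psi^{\gamma,\sigma}$, where
\[
\psi^{\gamma,\sigma}(u)=i\gamma u+\int
\left(e^{iut}-1-\frac{iut}{1+t^{2}}\right)\frac{1+t^{2}}{t^{2}}\,d\sigma(t),
\qquad u\in\R.
\]
The integrand is $-u^{2}/2$ at $t=0$, and it is bounded in $(u,t)$ when $u$
ranges over a compact set. Every measure in $\M$ equals
$\nu_{\uplus}^{\gamma,\sigma}$ for exactly one pair. The classical
counterpart of (c) is the continuity of the L\'{e}vy--Hin\v{c}in formula
\cite[\S19]{GK}:
\begin{enumerate}
\item[(d)] $\nu_{*}^{\gamma_{n},\sigma_{n}}\Rightarrow\nu_{*}^{\gamma,\sigma}$
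if and only if $\gamma_{n}\to\gamma$ and $\sigma_{n}\Rightarrow\sigma$.
\end{enumerate}

\section{Proof of the Main Result}

Fix real sequences $\{c_{n}\}$, $\{c_{n}'\}$ and arrays $\{\mu_{nk}\}$,
$\{\nu_{nk}\}$ in $\M$, indexed by $n\ge1$ and $1\le k\le k_{n}$. The array
$\{\mu_{nk}\}$ is called \emph{infinitesimal} if
$\max_{k}\mu_{nk}(\{|t|\ge\varepsilon\})\to0$ for each $\varepsilon>0$. The
sequences to be compared are
\begin{align*}
(\mu_{n},\nu_{n})&=(\delta_{c_{n}},\delta_{c_{n}'})\cf(\mu_{n1},\nu_{n1})
\cf\cdots\cf(\mu_{nk_{n}},\nu_{nk_{n}}),\\
\rho_{n}&=\delta_{c_{n}}\uplus\mu_{n1}\uplus\cdots\uplus\mu_{nk_{n}},\\
\lambda_{n}&=\delta_{c_{n}}\boxplus\mu_{n1}\boxplus\cdots\boxplus\mu_{nk_{n}},\\
\kappa_{n}&=\delta_{c_{n}}*\mu_{n1}*\cdots*\mu_{nk_{n}}.
\end{align*}
Thus $E_{\rho_{n}}=c_{n}+\sum_{k}E_{\mu_{nk}}$. For $y>0$, put
\[
p_{n}(y)=-y\,\Im G_{\nu_{n}}(iy)=\int\frac{y^{2}}{y^{2}+t^{2}}\,d\nu_{n}(t).
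\]

\begin{prop}
Assume that $\{\nu_{nk}\}$ is infinitesimal. If $y_{n}\ge1$ and
$\inf_{n}p_{n}(y_{n})>0$, then
\[
E_{\mu_{n}}(iy_{n})\sim E_{\rho_{n}}(F_{\nu_{n}}(iy_{n})),\qquad n\to\infty.
\]
\end{prop}

\begin{proof}
By hypothesis, $\eta_{n}=\max_{k}\int\min(2,|t|)\,d\nu_{nk}(t)$ tends to
zero. Let $\omega_{nk}$ be the subordination function of $\nu_{n}$ with
respect to $\nu_{nk}$, and set
\[
w=-G_{\nu_{n}}(iy_{n}),\qquad w_{k}=-1/\omega_{nk}(iy_{n}).
\]
By (2.3) and (2.5),
\[
|w_{k}-w|\le\frac{\eta_{n}}{y_{n}}=\frac{\eta_{n}}{p_{n}(y_{n})}\,\Im w.
\]
For large $n$, apply Lemma 2.1 to the constant $c_{n}$ and the functions
$h_{k}(\zeta)=E_{\mu_{nk}}(-1/\zeta)$, all of which lie in $\N$. This gives
the assertion, since $c_{n}+\sum_{k}h_{k}(w_{k})=E_{\mu_{n}}(iy_{n})$ by
(2.4), while $c_{n}+\sum_{k}h_{k}(w)=E_{\rho_{n}}(F_{\nu_{n}}(iy_{n}))$.
\end{proof}

The comparison of c-free and boolean convolution follows at once.

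\begin{prop}
Assume that $\{\nu_{nk}\}$ is infinitesimal and $\nu_{n}\Rightarrow\nu\in\M$.
Then $\mu_{n}$ has a weak limit $\mu\in\M$ if and only if $\rho_{n}$ has a
weak limit $\rho\in\M$. In that case $E_{\mu}=E_{\rho}\circ F_{\nu}$, that
is, $\Phi_{(\mu,\nu)}=E_{\rho}$ in a truncated cone.
\end{prop}

\begin{proof}
Fix $y\ge1$. Then $p_{n}(y)$ has a positive limit and
$F_{\nu_{n}}(iy)\to F_{\nu}(iy)\in\C^{+}$. Proposition 3.1 and Lemma 2.1 give
\begin{equation}
E_{\mu_{n}}(iy)\sim E_{\rho_{n}}(F_{\nu_{n}}(iy))
\sim E_{\rho_{n}}(F_{\nu}(iy)),\qquad n\to\infty.
\end{equation}
The ray $\{iy:y\ge1\}$ and its image under the nonconstant function $F_{\nu}$
both accumulate in $\C^{+}$. By (a), therefore, $E_{\mu_{n}}$ converges to
some $g\in\N$ if and only if $E_{\rho_{n}}$ converges to some $h\in\N$, and
then $g=h\circ F_{\nu}$. By (2.2), $g(iy)=o(y)$ if and only if $h(iy)=o(y)$.
So $g$ is the $E$-transform of a probability measure exactly when $h$ is, and
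(b) finishes the proof.
\end{proof}

Free convolution is the case of equal components. Here the convergence of
$\nu_{n}$ is no longer given, so we must prove tightness.

\begin{prop}
Assume that $\{\mu_{nk}\}$ is infinitesimal. Then $\lambda_{n}$ has a weak
limit $\lambda\in\M$ if and only if $\rho_{n}$ has a weak limit $\rho\in\M$.
In that case $\phi_{\lambda}=E_{\rho}$ in a truncated cone.
\end{prop}

\begin{proof}
Take $\nu_{nk}=\mu_{nk}$ and $c_{n}'=c_{n}$, so that
$\mu_{n}=\nu_{n}=\lambda_{n}$. If $\lambda_{n}\Rightarrow\lambda$, then
Proposition 3.2 shows that $\rho_{n}\Rightarrow\rho$ with
$E_{\rho}=\Phi_{(\lambda,\lambda)}=\phi_{\lambda}$.

Conversely, let $\rho_{n}\Rightarrow\rho$. By the first part, applied to
subsequences, every weak cluster point $\lambda\in\M$ of $\{\lambda_{n}\}$
satisfies $\phi_{\lambda}=E_{\rho}$. There is thus at most one, and it
suffices to show that $\{\lambda_{n}\}$ is tight.

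If it is not, then along a subsequence
$\lambda_{n}(\{|t|>r_{n}\})\ge2\delta$, where $0<\delta<1/2$ and
$1\le r_{n}\to\infty$. Hence $p_{n}(r_{n})\le1-\delta$. Since $p_{n}$ is
continuous and tends to $1$ at infinity, there is $y_{n}\ge r_{n}$ with
$p_{n}(y_{n})=1-\delta$. The point $w_{n}=F_{\lambda_{n}}(iy_{n})$ satisfies
\begin{equation}
\Re(iy_{n}/w_{n})=p_{n}(y_{n})=1-\delta.
\end{equation}
In particular $|w_{n}|\le2y_{n}$, and also $\Im w_{n}\ge y_{n}$. By (2.5)
and the tightness of $\{\rho_{n}\}$,
\[
|w_{n}G_{\rho_{n}}(w_{n})-1|\le2\int\min(2,|t|/y_{n})\,d\rho_{n}(t)\to0,
\]
which means that $E_{\rho_{n}}(w_{n})/w_{n}\to0$. Proposition 3.1 now gives
\[
\frac{iy_{n}}{w_{n}}-1=\frac{E_{\lambda_{n}}(iy_{n})}{w_{n}}
\sim\frac{E_{\rho_{n}}(w_{n})}{w_{n}}\to0,
\]
contradicting (3.2).
\end{proof}

We turn to the explicit criterion. Put $q(t)=t^{2}/(1+t^{2})$ and
\begin{gather*}
a_{nk}=\int_{|t|<1}t\,d\mu_{nk}(t),\qquad
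d\mu_{nk}^{\circ}(t)=d\mu_{nk}(t+a_{nk}),\\
b_{nk}=\int\frac{t}{1+t^{2}}\,d\mu_{nk}^{\circ}(t),\qquad
d\sigma_{nk}=q\,d\mu_{nk}^{\circ},\\
\gamma_{n}=c_{n}+\sum_{k}(a_{nk}+b_{nk}),\qquad
\sigma_{n}=\sum_{k}\sigma_{nk}.
\end{gather*}

\begin{prop}
Assume that $\{\mu_{nk}\}$ is infinitesimal. Each of the relations
$\rho_{n}\Rightarrow\nu_{\uplus}^{\gamma,\sigma}$ and
$\kappa_{n}\Rightarrow\nu_{*}^{\gamma,\sigma}$ holds if and only if
$\gamma_{n}\to\gamma$ and $\sigma_{n}\Rightarrow\sigma$.
\end{prop}

\begin{proof}
Let $s_{nk}=\sigma_{nk}(\R)$. Infinitesimality gives $\max_{k}|a_{nk}|\to0$
and $\max_{k}s_{nk}\to0$, so that $\sum_{k}s_{nk}^{2}=o(1)\sigma_{n}(\R)$.
Take $n$ so large that all $|a_{nk}|\le1/2$, and write $x=t-a_{nk}$. Since
$x/(1+x^{2})=x-xq(x)$ and
$\int_{|t|<1}x\,d\mu_{nk}(t)=a_{nk}\,\mu_{nk}(\{|t|\ge1\})$, we have
\begin{equation}
|b_{nk}|=\left|\int_{|t|\ge1}\left(a_{nk}+\frac{x}{1+x^{2}}\right)d\mu_{nk}(t)
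-\int_{|t|<1}xq(x)\,d\mu_{nk}(t)\right|\le5s_{nk}.
\end{equation}
Indeed, in the first integral $|x|\ge1/2$ and the integrand has modulus at
most $1\le5q(x)$, while in the second $|x|\le3/2$. It follows that
\begin{align*}
f_{nk}(z)&:=\int\frac{tz}{z-t}\,d\mu_{nk}^{\circ}(t)
=N^{b_{nk},\sigma_{nk}}(z)=O(s_{nk}),\\
g_{nk}(u)&:=\int(e^{iut}-1)\,d\mu_{nk}^{\circ}(t)
=\psi^{b_{nk},\sigma_{nk}}(u)=O(s_{nk}).
\end{align*}
Here and below $z\in\C^{+}$ is fixed, and the estimates are uniform in $k$,
in large $n$, and in $u$ from a compact set.

\emph{Boolean convolution.} From
$G_{\mu_{nk}}(z+a_{nk})=(z+f_{nk}(z))/z^{2}$ we obtain
\[
E_{\mu_{nk}}(z+a_{nk})=a_{nk}+\frac{zf_{nk}(z)}{z+f_{nk}(z)}
=a_{nk}+f_{nk}(z)+O(s_{nk}^{2}).
\]
Summing, and using Lemma 2.1 for the first step, we find
\[
E_{\rho_{n}}(z)\sim c_{n}+\sum_{k}E_{\mu_{nk}}(z+a_{nk})
=N^{\gamma_{n},\sigma_{n}}(z)+o(1)\sigma_{n}(\R)
\sim N^{\gamma_{n},\sigma_{n}}(z).
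\]
The last step holds because
$\sigma_{n}(\R)=O(|\Im N^{\gamma_{n},\sigma_{n}}(z)|)$ by (2.1). Facts (b)
and (c) give the assertion about $\rho_{n}$.

\emph{Classical convolution.} In the same way,
\[
\widehat{\mu}_{nk}(u)=e^{iua_{nk}}(1+g_{nk}(u))
=\exp\left[iua_{nk}+g_{nk}(u)+O(s_{nk}^{2})\right],
\]
and therefore
\begin{equation}
\widehat{\kappa}_{n}(u)
=\exp\left[\psi^{\gamma_{n},\sigma_{n}}(u)+o(1)\sigma_{n}(\R)\right].
\end{equation}
If $\sigma_{n}(\R)$ is bounded, the assertion follows from (3.4), L\'{e}vy's
continuity theorem and (d). Boundedness is clear when
$\sigma_{n}\Rightarrow\sigma$. When $\kappa_{n}$ converges weakly, choose
$\delta>0$ with $|\widehat{\kappa}_{n}|\ge1/e$ on $[0,\delta]$ for all $n$.
Averaging $-\log|\widehat{\kappa}_{n}|$ over this interval yields
\[
1\ge\int\left(1-\frac{\sin\delta t}{\delta t}\right)
\frac{1+t^{2}}{t^{2}}\,d\sigma_{n}(t)-o(1)\sigma_{n}(\R).
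\]
The integrand has a positive lower bound on $\R$, so $\sigma_{n}(\R)$ is
bounded in this case too.
\end{proof}

We can now state and prove Wang's theorem \cite[Theorem 3.5]{Wang}.

\begin{thm}
Let $\{\mu_{nk}\}$ and $\{\nu_{nk}\}$ be infinitesimal arrays in $\M$, let
$c_{n},c_{n}'\in\R$, and assume that
$\delta_{c_{n}'}\boxplus\nu_{n1}\boxplus\cdots\boxplus\nu_{nk_{n}}
\Rightarrow\nu=\nu_{\boxplus}^{\gamma',\sigma'}$.
For $\gamma\in\R$ and a finite positive Borel measure $\sigma$ on $\R$, the
following are equivalent.
\begin{enumerate}
\item The first components $\mu_{n}$ of the c-free convolutions converge
weakly to some $\mu\in\M$, and
$\Phi_{(\mu,\nu)}=E_{\nu_{\uplus}^{\gamma,\sigma}}$ in a truncated cone.
\item $\delta_{c_{n}}\uplus\mu_{n1}\uplus\cdots\uplus\mu_{nk_{n}}
\Rightarrow\nu_{\uplus}^{\gamma,\sigma}$.
\item $\delta_{c_{n}}\boxplus\mu_{n1}\boxplus\cdots\boxplus\mu_{nk_{n}}
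\Rightarrow\nu_{\boxplus}^{\gamma,\sigma}$.
\item $\delta_{c_{n}}*\mu_{n1}*\cdots*\mu_{nk_{n}}
\Rightarrow\nu_{*}^{\gamma,\sigma}$.
\item $\sigma_{n}\Rightarrow\sigma$ and $\gamma_{n}\to\gamma$.
\end{enumerate}
Furthermore, whenever $\mu_{n}$ converges weakly to a probability measure,
\textup{(1)--(5)} hold for exactly one pair $(\gamma,\sigma)$.
\end{thm}

\begin{proof}
Statement (2) is equivalent to (1) by Proposition 3.2, to (3) by
Proposition 3.3, and to (4) and (5) by Proposition 3.4. If $\mu_{n}$ has a
weak limit in $\M$, then so does $\rho_{n}$ by Proposition 3.2, and the limit
of $\rho_{n}$ equals $\nu_{\uplus}^{\gamma,\sigma}$ for exactly one pair.
\end{proof}

The argument gives slightly more than the theorem. Proposition 3.2 places no
condition on $\{\mu_{nk}\}$, so (1) and (2) remain equivalent when only
$\{\nu_{nk}\}$ is infinitesimal. Also, the form of $\nu$ need not be assumed.
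Applied to $\{\nu_{nk}\}$, Proposition 3.3 shows that any weak limit
$\nu\in\M$ of $\nu_{n}$ has $\phi_{\nu}=N^{\gamma',\sigma'}$ for some pair
$(\gamma',\sigma')$. This recovers the free version of Hin\v{c}in's theorem,
due to Bercovici and Pata \cite{BPH}.

\end{document}
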